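\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\newcommand{\R}{{\mathbb R}}
\newcommand{\E}{{\mathcal E}}
\newcommand{\D}{{\mathcal D}}
\newcommand{\J}{{\mathcal J}}
\newcommand{\M}{{\mathcal M}}
\newcommand{\Q}{{\mathcal Q}}
\newcommand{\p}{\partial}
\newcommand{\e}{\varepsilon}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title[Absence of rupture for the thin film Muskat problem]{Global classical solutions and absence of rupture for the thin film Muskat problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35K65; 35K40; 35A09; 35B50; 35Q35}
\keywords{Degenerate parabolic system, classical solutions, rupture, thin film, Liapunov functional}

\begin{document}

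\begin{abstract}
We study the degenerate parabolic system describing two thin fluid layers in a one-dimensional porous medium. For an explicit range of densities and viscosities, which includes fresh water over sea water, we prove that neither layer can pinch off: positive initial data of any size generate global classical solutions. Nonnegative data generate continuous weak solutions whose wet region never shrinks. The proofs combine a first order Liapunov functional with a three-point maximum principle.
\end{abstract}

\maketitle

\section{Introduction}

Two immiscible fluid films spreading under gravity in a porous medium are described by the system
\begin{equation}\label{eq:S}
\left\{
\begin{aligned}
\p_t f&=\p_x\big(f\,\p_x[(1+R)f+Rg]\big),\\
\p_t g&=R_\mu\,\p_x\big(g\,\p_x[f+g]\big),
\end{aligned}
\right.
\qquad (t,x)\in(0,\infty)\times(0,L),
\end{equation}
with the boundary and initial conditions
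\begin{equation}\label{eq:BC}
\p_xf=\p_xg=0\quad\text{at }x=0,L,\qquad (f,g)(0)=(f_0,g_0).
\end{equation}
The unknowns $f$ and $g$ are the thicknesses of the lower and of the upper layer. In terms of the densities $\rho_->\rho_+$ and the viscosities $\mu_-,\mu_+$ of the lower and the upper fluid,
\[
R=\frac{\rho_+}{\rho_--\rho_+},\qquad R_\mu=\mu R,\qquad \mu:=\frac{\mu_-}{\mu_+}.
\]
The same equations model seawater intrusion \cite{AIJM}, and they are a population model of Busenberg--Travis type \cite{BT}.

The system was derived in \cite{EMM}, where positive classical solutions were obtained locally in time, and globally near flat equilibria. Escher, Lauren\c cot, and Matioc \cite{ELM} constructed global weak solutions, proved that they converge exponentially, and suggested that they eventually become classical \cite[Remark~1.4]{ELM}. Later work revealed a gradient flow structure \cite{LM13} and provided bounded weak solutions, also in higher dimensions \cite{LM22,LM23a}. A bounded weak solution coincides with the positive strong solution as long as the latter exists \cite{LM23b}. Global solutions which stay positive are available under an explicit size restriction on the data \cite{BGB}.

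These results leave a basic question open: \emph{can a layer which is initially positive vanish in finite time?} This possibility is singled out in the introduction of \cite{LM23b} as the obstacle to global strong solutions. There is no comparison principle, and the Liapunov functionals of \cite{ELM,LM22,LM23a} remain finite when a layer vanishes. Regularity alone does not help either, because the diffusivity of a layer vanishes with its thickness.

We answer the question for all initial data and an explicit set of parameters. Put
\begin{equation}\label{eq:K}
\phi(s):=\big(\mu+(1-\mu)s\big)^2+\frac{s^2}{R},\qquad K:=\frac{\max_{[0,1]}\phi}{\min_{[0,1]}\phi},\qquad \nu:=\frac{\sqrt3\,|\mu-1|}{2\sqrt\mu},
\end{equation}
and consider the conditions
\begin{gather}
K<\Big(\frac43\Big)^4=3.16\ldots,\tag{H1}\label{H1}\\
1\le\mu\le1+\frac1R\qquad\text{or}\qquad \nu\le\frac1{1+(4R)^{1/4}}.\tag{H2}\label{H2}
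\end{gather}
As in \cite{ELM}, a \emph{weak solution} is a pair of nonnegative functions which belong to $L_\infty(0,T;L_2)\cap L_2(0,T;H^1)$ and satisfy the equations integrated over $(0,T)$ and tested with functions in $W^1_\infty$, for all $T>0$. We call it \emph{bounded} if it is bounded on bounded time intervals.

\begin{thm}[Global classical solutions]\label{T:1}
Assume \eqref{H1} and \eqref{H2}, and let $f_0,g_0\in H^1$ be positive on $[0,L]$. Then \eqref{eq:S}--\eqref{eq:BC} has a global classical solution
\[
f,g\in C([0,\infty),H^1)\cap C^\infty((0,\infty)\times[0,L]),\qquad \inf_{[0,\infty)\times[0,L]}\min\{f,g\}>0.
\]
It is the only bounded weak solution with these data, and it converges exponentially in $H^1$ to the flat equilibrium with the same masses.
\end{thm}

\begin{rem}\label{R:1}
Both conditions hold in each of the following cases.
\begin{itemize}
\item[$(a)$] The viscosities are equal and $\rho_-\le3\rho_+$. Here $\mu=1$ and $K=\rho_-/\rho_+$.
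\item[$(b)$] $1\le R\le64$ and $4/5\le\mu\le5/4$. Indeed $\nu^2\le3/80<1/25$. For $\mu\le1$ we have $K=(1+1/R)/\mu^2\le25/8$, and for $\mu\ge1$ we have $1\le\phi\le2$ on $[0,1]$. This covers fresh water over sea water, for which $R\approx40$ and $\mu\approx1.1$.
\item[$(c)$] $R>0$ is arbitrary and $\mu$ is close to $\mu_*:=\sqrt{1+1/R}$, since $K=2\mu_*/(\mu_*+1)<2$ at $\mu=\mu_*$. After scaling, $\mu=\mu_*$ is the symmetric system
\[
\p_tu_1=\p_x\big(u_1\p_x[u_1+\vartheta u_2]\big),\qquad \p_tu_2=\p_x\big(u_2\p_x[\vartheta u_1+u_2]\big),
\]
with $\vartheta=1/\mu_*$. It is thus covered for every $\vartheta\in(0,1)$.
\end{itemize}
\end{rem}

The method also applies when contact lines are present.

\begin{thm}[Smoothing and absence of rupture]\label{T:2}
Assume \eqref{H1} and \eqref{H2}, and let $f_0,g_0\in L_2$ be nonnegative. There is a weak solution $u=(f,g)$ with the following properties, where $h:=f+g$.
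\begin{itemize}
\item[$(i)$] On $[\tau,\infty)\times[0,L]$, for every $\tau>0$, the solution is bounded, $\p_tu\in L_2$, $\p_xu\in L_4$, and
\[
|u(t,x)-u(s,y)|\le C(\tau)\big(|x-y|^{1/3}+|t-s|^{1/5}\big).
\]
\item[$(ii)$] If $t_0>0$ and $h(t_0,x_0)>0$, then $h(t,x_0)>0$ for all $t>t_0$. The same holds for $t_0=0$ if $h(0)$ has a positive essential infimum near $x_0$.
\end{itemize}
\end{thm}

We add two complements. The first is elementary and confirms the suggestion of \cite[Remark~1.4]{ELM} for bounded solutions, with no restriction on the parameters.

\begin{thm}[Eventual regularity]\label{T:3}
Let $R,\mu>0$ be arbitrary. Every bounded weak solution with $f_0\not\equiv0$ and $g_0\not\equiv0$ is positive and smooth after a finite time.
\end{thm}

The second concerns $n\ge2$ layers of equal viscosity and densities $\rho_1>\dots>\rho_n>0$. Their thicknesses solve
\begin{equation}\label{eq:n}
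\p_tu_i=\p_x\big(u_i\,\p_x(Au)_i\big),\qquad A_{ij}:=\min\{\rho_i,\rho_j\},
\end{equation}
with no-flux boundary conditions. The $L_\infty$-estimates of \cite{LM22,LM23a} are specific to $n=2$.

\begin{thm}[Several layers]\label{T:4}
For all nonnegative data in $L_2$, system \eqref{eq:n} has a weak solution satisfying Theorem~\ref{T:2}~$(i)$. If $\rho_1/\rho_n<(4/3)^4$, it also satisfies Theorem~\ref{T:2}~$(ii)$ with $h:=u_1+\dots+u_n$.
\end{thm}

\begin{rem}
We do not settle the question of rupture for all $(R,\mu)$, and we have no example of rupture when \eqref{H1} or \eqref{H2} fails. Under \eqref{H2} alone, our proof shows that a classical solution is global unless the infimum of $f+g$ tends to zero. No uniqueness is claimed in Theorems~\ref{T:2} and~\ref{T:4}.
\end{rem}

The proof compares two exponents. Under \eqref{H2} the dissipation of the energy is itself nonincreasing. Hence, near a point of rupture, the total height must vanish at least as fast as $|x-x_0|^{1/3}$. On the other hand, a maximum principle involving three points shows that it cannot vanish faster than $|x-x_0|^\sigma$ if $K<(1+\sigma)^4$. Under \eqref{H1} we may take $\sigma<1/3$, so the total height stays positive. A barrier argument then keeps each layer positive.

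Each step has a predecessor. For the porous medium equation, the monotonicity of the dissipation follows from displacement convexity \cite{Ot}. That argument does not apply to the coupled system, and we integrate by parts instead, in the spirit of \cite{JM}. The three-point function is a quantitative version of Korevaar's concavity function \cite{Ko}, and the idea of propagating a modulus is familiar from \cite{KNV,AC}. The barriers are integral curves of an eigenvector field of the diffusion matrix, as in \cite{CCS}.

Section~\ref{sec:2} is devoted to the Liapunov functional and Section~\ref{sec:3} to the three-point principle. Theorem~\ref{T:1} is proved in Section~\ref{sec:4} and the remaining theorems in Section~\ref{sec:5}. Function spaces are taken over $(0,L)$, and $\|\cdot\|_p$ is the norm of $L_p$. The letters $C$ and $\gamma$ stand for positive constants which may change from line to line.

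\section{A first order Liapunov functional}\label{sec:2}

From now on we use $Rt$ as the time variable. With
\[
u:=(f,g),\qquad h:=f+g,\qquad p:=\p_x\Big(h+\frac fR\Big),\qquad q:=\p_xh,
\]
the system becomes
\begin{equation}\label{eq:S2}
\p_tf=\p_x(fp),\qquad \p_tg=\mu\,\p_x(gq),\qquad p=q=0\ \text{ at }x=0,L.
\end{equation}

We use Amann's theorem \cite[Introduction]{Am} in the following form. Let $G\subset\R^n$ be open, and let $M$ be a smooth matrix field on $G$ whose eigenvalues have positive real parts. For $u_0\in H^1$ with values in $G$, the Neumann problem for $\p_tu=\p_x(M(u)\p_xu)$ has a unique maximal classical solution
\[
u\in C([0,T_+),H^1)\cap C^\infty((0,T_+)\times[0,L]).
\]
Moreover, $T_+=\infty$ if $u$ stays bounded in $H^1$ and away from $\p G$ on bounded time intervals. This applies to \eqref{eq:S2} with $G=(0,\infty)^2$. We call the resulting solutions \emph{positive classical solutions}.

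Set
\[
m:=f+\frac g\mu,\qquad E:=\frac12\Big(h^2+\frac{f^2}R\Big),\qquad \D:=\int_0^L\big(fp^2+\mu gq^2\big)\,dx.
\]
Then $\p_xE=fp+gq$ and $2E=m^2\phi(f/m)$. With $\kappa:=\frac12\min_{[0,1]}\phi$, we obtain
\begin{equation}\label{eq:mE}
\p_tm=\p_x^2E,\qquad \kappa m^2\le E\le K\kappa m^2,
\end{equation}
and, by the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:J}
\J:=\int_0^L\frac{|\p_xE|^2}m\,dx\le\D.
\end{equation}
The masses of $f$ and $g$ are conserved, and the two functionals of \cite{ELM} satisfy
\begin{equation}\label{eq:en}
\frac d{dt}\int_0^LE\,dx=-\D,\qquad \frac{d\E_1}{dt}=-\|\p_xh\|_2^2-\frac1R\|\p_xf\|_2^2,
\end{equation}
where $\E_1:=\int_0^L\big[(f\ln f-f+1)+\mu^{-1}(g\ln g-g+1)\big]dx$.

\begin{prop}\label{P:D}
Assume \eqref{H2}. There is $\gamma=\gamma(R,\mu)>0$ such that every positive classical solution satisfies
\begin{equation}\label{eq:D}
\frac{d\D}{dt}+\gamma\big(\|\p_tu\|_2^2+\|\p_xu\|_4^4\big)\le0.
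\end{equation}
\end{prop}

\begin{proof}
Put $X:=\int_0^Lp^2\p_tf\,dx$ and $Y:=\int_0^Lq^2\p_tg\,dx$. An integration by parts gives
\[
\int_0^L(fp\,\p_tp+\mu gq\,\p_tq)\,dx=-\int_0^L\Big[\p_tf\,\p_t\Big(h+\frac fR\Big)+\p_tg\,\p_th\Big]dx,
\]
so that, for all values of $R$ and $\mu$,
\begin{equation}\label{eq:D0}
-\frac{d\D}{dt}=2\|\p_th\|_2^2+\frac2R\|\p_tf\|_2^2-X-\mu Y.
\end{equation}
There is a second expression for $X$ and $Y$. By \eqref{eq:S2},
\begin{equation}\label{eq:XY}
X=-\frac23\int_0^Lf\,\p_x(p^3)\,dx=\frac23\int_0^Lp^3\p_xf\,dx,\qquad Y=\frac{2\mu}3\int_0^Lq^3\p_xg\,dx.
\end{equation}
Given $\alpha,\beta\in\R$, we write
\[
X+\mu Y=2\alpha X+2\beta Y-(2\alpha-1)X-(2\beta-\mu)Y.
\]
We use the definitions of $X$ and $Y$ in the first two terms and \eqref{eq:XY} in the last two. Since $\p_tg=\p_th-\p_tf$, $\p_xf=R(p-q)$, and $\p_xg=q-R(p-q)$, completing the squares yields
\begin{equation}\label{eq:D1}
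-\frac{d\D}{dt}=\int_0^L\Big[2\Big(\p_th-\frac\beta2q^2\Big)^2+\frac2R\Big(\p_tf-\frac R2(\alpha p^2-\beta q^2)\Big)^2+\Q(p,q)\Big]dx,
\end{equation}
where
\begin{align*}
\Q(p,q):={}&\Big[\frac23\mu(2\beta-\mu)-\frac{\beta^2}2\Big]q^4-\frac R2(\alpha p^2-\beta q^2)^2\\
&+\frac{2R}3(p-q)\big[(2\alpha-1)p^3-\mu(2\beta-\mu)q^3\big].
\end{align*}
It suffices to choose $\alpha,\beta$ so that the quartic form $\Q$ is positive definite. Then the right-hand side of \eqref{eq:D1} controls $p$ and $q$ in $L_4$, and hence also $\p_th$ and $\p_tf$ in $L_2$.

If $1\le\mu\le1+1/R$, we take $\alpha=1$ and $\beta=\mu$, and find
\[
6\Q=R\Big(1-\frac1\mu\Big)p^4+\frac R\mu(p-\mu q)^4+\mu^2(1+R-R\mu)q^4.
\]
All three coefficients are nonnegative and at least two are positive, so $\Q$ is positive definite.

Under the second alternative in \eqref{H2} we take $\alpha=\beta=(1+\mu)/2$. With $r:=p-q$,
\[
\frac6\mu\Q=(1-\nu^2)q^4+Rr^2\big[r^2-\nu^2(r+2q)^2\big].
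\]
Since $\nu<1$, we have $\nu^2(r+2q)^2\le\nu r^2+4\nu^2q^2/(1-\nu)$, and therefore
\[
\frac6\mu\Q\ge(1-\nu^2)q^4+R(1-\nu)r^4-\frac{4R\nu^2}{1-\nu}r^2q^2.
\]
This is positive definite if $4R\nu^4<(1-\nu)^4(1+\nu)$. That inequality is obvious for $\nu=0$. For $\nu>0$ it follows from \eqref{H2}, which states that $4R\nu^4\le(1-\nu)^4$.
\end{proof}

\section{A three-point maximum principle}\label{sec:3}

In this section $(m,E)$ is any pair of positive continuous functions on $[0,T]\times[0,L]$ which are smooth for $t>0$, satisfy \eqref{eq:mE} for some $\kappa>0$ and $K\ge1$, and obey $\p_xm=\p_xE=0$ at $x=0,L$. We extend them to even $2L$-periodic functions, which are of class $C^2$ in $x$ for $t>0$. Nothing is assumed about the regularity of the ratio $E/m^2$ beyond this qualitative smoothness.

For a continuous function $w$ on $\R$ we define
\[
\M[w](x,y,z):=2\int_0^1\int_0^{1-s_1}w\big(s_1x+s_2y+(1-s_1-s_2)z\big)\,ds_2\,ds_1.
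\]
This function is symmetric in $(x,y,z)$, and it is of class $C^1$ if $w$ is. Let $x\le y\le z$ and $\ell:=z-x>0$. Then $\M[w]$ is the mean of $w$ with respect to the hat-shaped probability density on $[x,z]$ with peak $2/\ell$ at $y$. If $V''=w$ and $y=(1-\theta)x+\theta z$, then
\begin{equation}\label{eq:HG}
(1-\theta)V(x)+\theta V(z)-V(y)=\frac12\theta(1-\theta)\ell^2\,\M[w](x,y,z).
\end{equation}

\begin{prop}\label{P:3}
Let $\sigma\in(0,1)$ satisfy $k:=K(1+\sigma)^{-4}<1$, and set $C_0:=2\kappa L^2/(1-k)$. Let $\psi\in C^2(\R)$ be nonnegative and $2L$-periodic, and assume that $m(0)+\psi\ge\delta>0$. Then
\begin{equation}\label{eq:3}
\M[m(t)+\psi](x,y,z)>\Big(\frac\delta3-C_0\|\psi''\|_\infty^2\,t\Big)\Big(\frac{z-x}{4L}\Big)^\sigma
\end{equation}
for all $t\in[0,T]$ and $x\le y\le z\le x+4L$.
\end{prop}

\begin{proof}
Put $w:=m+\psi$ and write the right-hand side of \eqref{eq:3} as $\chi(t)\ell^\sigma$, where $\ell=z-x$. The inequality holds at $t=0$. Assume that it fails somewhere. By periodicity and compactness, there are a first time $t>0$ and a triple $(x,y,z)$ at which equality holds. As $w>0$, we have $\chi(t)>0$ and $\ell>0$.

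\smallskip\noindent\emph{Step 1. The triple is interior.}
If $\ell=4L$, the hat-shaped density is at least $1/(4L)$ on an interval of length $2L$. The mean of $w$ over a period is conserved, so $\M[w]\ge\delta/2$. This excludes equality, and thus $\ell<4L$.

Suppose that $x=y$. We may decrease $x$ or increase $y$ without leaving the admissible set. Minimality of $\M[w]-\chi\ell^\sigma$ gives
\[
\p_x\M[w]\le-\chi\sigma\ell^{\sigma-1}<0\qquad\text{and}\qquad\p_y\M[w]\ge0.
\]
By symmetry, however, these derivatives agree when $x=y$. The case $y=z$ is excluded in the same way. Hence $y=(1-\theta)x+\theta z$ with $0<\theta<1$.

\smallskip\noindent\emph{Step 2. A second variation.}
Let $V(t,x):=\int_0^x\int_0^\xi w(t,\zeta)\,d\zeta\,d\xi$. Regard $\theta$ and $\ell$ as functions of $(x,y,z)$, and set
\[
\Xi:=(1-\theta)V(t,x)+\theta V(t,z)-V(t,y)-\frac12\chi(t)\,\theta(1-\theta)\ell^{2+\sigma}.
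\]
By \eqref{eq:HG}, $\Xi(t,\cdot)$ has an interior minimum, equal to $0$, at our triple. There we also have $\p_t\Xi\le0$. For a function $v$ we write $\overline v:=(1-\theta)v(x)+\theta v(z)$.

Along the path $(x-\theta s,\,y,\,z+(1-\theta)s)$ the parameter $\theta$ is constant. The vanishing of the first derivative of $\Xi$ at $s=0$ gives
\begin{equation}\label{eq:first}
2\big(\p_xV(z)-\p_xV(x)\big)=(2+\sigma)\chi\ell^{1+\sigma}.
\end{equation}
Next consider the path $(x+s,\,y-(1+\sigma)s,\,z+s)$. Now $\ell$ is constant, while $\theta$ has the constant derivative $\dot\theta=-(2+\sigma)/\ell$. The second derivative of $\Xi$ at $s=0$ is nonnegative, that is,
\[
\overline w-(1+\sigma)^2w(y)+2\dot\theta\big(\p_xV(z)-\p_xV(x)\big)+\chi\dot\theta^2\ell^{2+\sigma}\ge0.
\]
The last two terms cancel by \eqref{eq:first}. Therefore
\begin{equation}\label{eq:key}
\overline w\ge(1+\sigma)^2w(y).
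\end{equation}

\smallskip\noindent\emph{Step 3. The time derivative.}
Set $\eta:=\frac12\|\psi''\|_\infty\theta(1-\theta)\ell^2$. Then $\overline\psi\le\psi(y)+\eta$. Since $\psi\ge0$, inequality \eqref{eq:key} implies $(1+\sigma)^2m(y)\le\overline m+\eta$. By \eqref{eq:mE} and Jensen's inequality,
\[
\overline E-E(y)\ge\kappa\big(\overline m^{\,2}-k(\overline m+\eta)^2\big)>-\frac{\kappa\eta^2}{1-k}.
\]
The last inequality is strict because $\overline m>0$ and $k<1$: for $\eta>0$ the middle term is at least $-\kappa k\eta^2/(1-k)$, and for $\eta=0$ it is positive. From $\theta(1-\theta)\le1/4$ and $\ell\le4L$ we get
\[
\frac{\kappa\eta^2}{1-k}\le\frac{\kappa L^2}{1-k}\|\psi''\|_\infty^2(4L)^{-\sigma}\theta(1-\theta)\ell^{2+\sigma}=-\frac12\chi'(t)\,\theta(1-\theta)\ell^{2+\sigma}.
\]
Finally, $\p_tV=E-E(t,0)$, so that
\[
\p_t\Xi=\overline E-E(y)-\frac12\chi'(t)\,\theta(1-\theta)\ell^{2+\sigma}>0.
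\]
This contradicts $\p_t\Xi\le0$.
\end{proof}

To pass from means to point values we use the quantity $\J$ of \eqref{eq:J}.

\begin{lemma}\label{L:H}
There is $C_1=C_1(\kappa,K)$ such that
\begin{equation}\label{eq:H}
m(t,x)\le C_1\Big(m(t,x_0)+\big(|x-x_0|\,\J(t)\big)^{1/3}\Big),\qquad x,x_0\in\R,\ t>0.
\end{equation}
In particular,
\begin{equation}\label{eq:up}
\|m(t)\|_\infty\le C_1\big(L^{-1}\|m(0)\|_1+(L\J(t))^{1/3}\big).
\end{equation}
\end{lemma}

\begin{proof}
Since $E^{1/2}\ge\kappa^{1/2}m$, we have $\|\p_xE^{3/4}\|_2^2\le C\J$. Hence
\[
|E^{3/4}(x)-E^{3/4}(x_0)|\le C\big(|x-x_0|\,\J\big)^{1/2}
\]
on $[0,L]$, and on $\R$ by reflection. As $E^{3/4}$ is comparable to $m^{3/2}$, this gives \eqref{eq:H}. Choosing for $x_0$ a minimum point of $m(t)$ gives \eqref{eq:up}.
\end{proof}

\begin{cor}\label{C:low}
Let $K<(4/3)^4$, $t\in(0,T]$, and $\J(t)\le B$. The constants below may also depend on $\kappa$, $K$, and $L$.
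\begin{itemize}
\item[$(a)$] If $m(0)\ge\delta>0$ on $[0,L]$, then $m(t)\ge\gamma(\delta,B)>0$ on $[0,L]$.
\item[$(b)$] If $x_0\in[0,L]$, $r\in(0,L]$, and $m(0)\ge\delta>0$ on $[0,L]\cap(x_0-r,x_0+r)$, then $m(t,x_0)\ge\gamma(\delta,r,B,t)>0$.
\end{itemize}
\end{cor}

\begin{proof}
Fix $\sigma\in(0,1/3)$ with $K<(1+\sigma)^4$. We apply \eqref{eq:3} to the triple $(x_0,x_0+\ell/2,x_0+\ell)$ and bound its left-hand side by \eqref{eq:H}.

For $(a)$ we take $\psi=0$ and obtain, for all $x_0$ and all $\ell\in(0,L]$,
\[
\frac\delta3\Big(\frac\ell{4L}\Big)^\sigma\le C_1m(t,x_0)+C_1(\ell B)^{1/3}.
\]
Because $\sigma<1/3$, the last term is at most half of the left-hand side when $\ell=\ell(\delta,B)$ is small. This proves $(a)$.

For $(b)$ we take $\psi(x):=\e\big(1-\cos(\pi(x-x_0)/L)\big)$ with $\e\in(0,1]$. Then $m(0)+\psi\ge\e\delta_1$ on $\R$, where $\delta_1:=\min\{\delta,1-\cos(\pi r/L)\}$. We fix $\e$ so small that $C_0\e(\pi/L)^4t\le\delta_1/6$. It follows that
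\[
\frac{\e\delta_1}6\Big(\frac\ell{4L}\Big)^\sigma\le C_1m(t,x_0)+C_1(\ell B)^{1/3}+\frac{\pi^2\ell^2}{2L^2},
\]
and we conclude again by choosing $\ell$ small.
\end{proof}

\section{Classical solutions}\label{sec:4}

The previous section controls the total height. The next lemma, which is valid for all $R,\mu>0$, passes to the individual layers.

\begin{lemma}\label{L:one}
Let $u$ be a positive classical solution on $[0,T_+)$, with $T_+\le\infty$. Assume that $0<h_*\le f+g\le h^*$ for two constants $h_*,h^*$, and that $\int_0^{T_+}\|\p_tu\|_2^2\,dt<\infty$. Then $f$ and $g$ are bounded below by a positive constant on $[0,T_+)\times[0,L]$.
\end{lemma}

\begin{proof}
We write the system as
\[
\p_tf=\p_x\big(f\p_x[af+bg]\big),\qquad \p_tg=\p_xj,\qquad j:=g\,\p_x[cf+dg],
\]
where $(a,b,c,d)=(1+1/R,1,\mu,\mu)$. We only use that these numbers are positive and that $ad>bc$. By symmetry it is therefore enough to treat $f$. Since $j$ vanishes at $x=0$,
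\begin{equation}\label{eq:j}
\int_0^{T_+}\|j\|_\infty^2\,dt\le L\int_0^{T_+}\|\p_tg\|_2^2\,dt<\infty.
\end{equation}

For $f\ge0$ and $g>0$ put $\Delta:=(af-dg)^2+4bcfg$ and
\[
\Lambda(f,g):=\frac{af-dg+\sqrt\Delta}{2cg},\qquad \lambda(f,g):=\frac{af+dg-\sqrt\Delta}2.
\]
These functions are smooth and nonnegative, $\Lambda(0,g)=0$, and
\begin{equation}\label{eq:eig}
af-cg\Lambda=\lambda,\qquad bf-dg\Lambda=-\lambda\Lambda.
\end{equation}
Fix $0<s_0<\min\{h_*/2,\min f_0\}$. For $s\in[0,s_0]$, let $\varphi(s,\cdot)$ be the solution on $[h_*/2,h^*]$ of
\[
\p_g\varphi=\Lambda(\varphi,g),\qquad\varphi(s,h^*)=s.
\]
Then $\varphi$ is smooth and $\varphi(0,\cdot)=0$. Moreover,
\begin{equation}\label{eq:phi}
\gamma s\le\varphi\le s,\qquad \p_s\varphi\ge\gamma,\qquad 0\le\p_g\varphi\le Cs,\qquad|\p_g^2\varphi|\le Cs.
\end{equation}
With a constant $C_2$ to be chosen, set
\[
s(t):=s_0\exp\Big(-C_2\int_0^t\big(\|j(\tau)\|_\infty^2+e^{-\tau}\big)\,d\tau\Big).
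\]
We claim that $w:=f-\varphi(s(t),g)$ is positive wherever $g\ge h_*/2$. This is true at $t=0$. If the claim fails, there are a first time $t>0$ and a point $x$ at which $w=0$. There $0<f<h_*/2$, so $h_*/2<g<h^*$, and $w$ is defined nearby. Consequently
\[
\p_xw=0,\qquad\p_x^2w\ge0,\qquad\p_tw\le0.
\]
By the boundary conditions, this remains true if $x\in\{0,L\}$.

At this point $\p_g\varphi=\Lambda$, hence $\p_xf=\Lambda\p_xg$ and $\p_x^2f-\Lambda\p_x^2g\ge\p_g^2\varphi\,|\p_xg|^2$. The equations, together with \eqref{eq:eig} and \eqref{eq:phi}, give
\[
\p_tf-\Lambda\p_tg=\lambda\big(\p_x^2f-\Lambda\p_x^2g\big)+\Lambda\big((a-c)\Lambda+b-d\big)|\p_xg|^2\ge-Cs\,|\p_xg|^2.
\]
Also $j=g(c\Lambda+d)\p_xg$, so $|\p_xg|\le C|j|$. Thus
\[
\p_tw\ge-Cs\,\|j\|_\infty^2+\gamma C_2s\big(\|j\|_\infty^2+e^{-t}\big),
\]
with $C$ and $\gamma$ independent of $C_2$. For large $C_2$ this is positive, a contradiction.

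Hence $f\ge\gamma s(t)$ where $g\ge h_*/2$, while $f\ge h_*/2$ elsewhere. By \eqref{eq:j}, $s(t)$ has a positive lower bound.
\end{proof}

For uniqueness we use the relative entropy
\[
H(u|\bar u):=\int_0^L\Big[\Big(f\ln\frac f{\bar f}-f+\bar f\Big)+\frac1\mu\Big(g\ln\frac g{\bar g}-g+\bar g\Big)\Big]dx.
\]
Let $u$ be a bounded weak solution and $\bar u$ a smooth positive solution on $[s,t]$. The identity
\[
\big[H(u|\bar u)\big]_s^t=-\int_s^t\!\int_0^L\Big[\Big(\p_xf-\frac f{\bar f}\p_x\bar f\Big)(p-\bar p)+\Big(\p_xg-\frac g{\bar g}\p_x\bar g\Big)(q-\bar q)\Big]dx\,d\tau
\]
is established in \cite[Section~2.2]{LM23b}. Since
\[
\p_x(f-\bar f)(p-\bar p)+\p_x(g-\bar g)(q-\bar q)=|\p_x(h-\bar h)|^2+R^{-1}|\p_x(f-\bar f)|^2,
\]
Young's inequality yields
\begin{equation}\label{eq:rel}
\big[H(u|\bar u)\big]_s^t+\gamma\int_s^t\|\p_x(u-\bar u)\|_2^2\,d\tau\le C\int_s^t\|\p_x\bar u\|_\infty^2\|u-\bar u\|_2^2\,d\tau.
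\end{equation}
Here $C$ depends only on $R$, $\mu$, and a positive lower bound for $\bar f$ and $\bar g$.

\begin{lemma}\label{L:uni}
Let $\bar u$ be a global positive classical solution whose components are bounded away from zero, and assume that $\int_0^\infty\|\p_t\bar u\|_2^2\,dt<\infty$. Then every bounded weak solution with the same initial data equals $\bar u$.
\end{lemma}

\begin{proof}
As in \eqref{eq:j}, the fluxes of $\bar u$ lie in $L_2(0,\infty;L_\infty)$, and hence so does $\p_x\bar u$. A bounded weak solution $u$ is continuous with values in $L_2$, and $\|u-\bar u\|_2^2\le C(T)H(u|\bar u)$ on $[0,T]$. We let $s\to0$ in \eqref{eq:rel} and apply Gronwall's lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:1}]
Let $u$ be the maximal positive classical solution. By Proposition~\ref{P:D} and \eqref{eq:J},
\[
\J(t)\le\D(t)\le\D(0),\qquad\int_0^{T_+}\|\p_tu\|_2^2\,dt\le C\D(0).
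\]
Estimate \eqref{eq:up} and Corollary~\ref{C:low}~$(a)$ bound $m$, and thus $f+g$, above and below by positive constants on $[0,T_+)$. By Lemma~\ref{L:one}, $f$ and $g$ are bounded away from zero. Therefore $\D$ is comparable to $\|\p_xu\|_2^2$, the solution is bounded in $H^1$, and $T_+=\infty$.

Poincar\'e's inequality for the fluxes $fp$ and $gq$ gives $\D\le C\|\p_tu\|_2^2$. By \eqref{eq:D}, $\D$ decays exponentially. Together with the conservation of mass, this proves exponential convergence in $H^1$. Uniqueness follows from Lemma~\ref{L:uni}.
\end{proof}

\section{Weak solutions}\label{sec:5}

\subsection{Smoothing and absence of rupture}\label{sec:51}

We prove Theorem~\ref{T:2}. Extend the data to even periodic functions, convolve them with an even mollifier supported in $(-1/k,1/k)$, and add $1/k$ to each component. Let $u_k$ be the corresponding global solution from Theorem~\ref{T:1}. All constants below are independent of $k$.

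By \eqref{eq:en}, $(u_k)$ is bounded in $L_\infty(0,\infty;L_2)$ and in $L_2(0,T;H^1)$ for every $T$, and $\int_0^\infty\D_k\,dt\le C$. Since $\D_k$ is nonincreasing, \eqref{eq:J}, \eqref{eq:D}, and \eqref{eq:up} give
\begin{equation}\label{eq:sm}
\J_k(t)+\int_t^\infty\big(\|\p_tu_k\|_2^2+\|\p_xu_k\|_4^4\big)\,ds\le\frac Ct,\qquad\|u_k(t)\|_\infty\le C(1+t^{-1/3}).
\end{equation}

These bounds imply the H\"older estimate. Let $I\subset[0,L]$ be an interval of length $r$, and let $t,s\ge\tau$ with $|t-s|\le r^{5/3}$. There is $t'\in[t,t+r^{5/3}]$ with $\|\p_xu_k(t')\|_4^4\le C(\tau)r^{-5/3}$. The oscillation of $u_k(t')$ on $I$ is then at most
\[
C(\tau)r^{3/4}r^{-5/12}=C(\tau)r^{1/3}.
\]
The $L_2$-distance of $u_k(t')$ to $u_k(t)$ and to $u_k(s)$ is at most $C(\tau)r^{5/6}$. Hence the means of $u_k(t)$ and $u_k(s)$ over any two subintervals of $I$ of length at least $r/2$ differ by at most $C(\tau)r^{1/3}$. Summing over dyadic intervals shrinking to a point, we obtain
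\[
|u_k(t,x)-u_k(s,y)|\le C(\tau)r^{1/3},\qquad x,y\in I.
\]
Together with the $L_\infty$-bound, this is the estimate in $(i)$ for $u_k$.

A subsequence therefore converges locally uniformly on $(0,\infty)\times[0,L]$ to a nonnegative limit $u$. For every $T$, it also converges strongly in $L_2((0,T)\times(0,L))$, and its spatial derivatives converge weakly in that space. The fluxes thus converge weakly in $L_1$, and $u$ is a weak solution. Property $(i)$ passes to the limit.

Under either assumption in $(ii)$ there are $\delta,r>0$ such that $m_k(t_0)\ge\delta$ on $[0,L]\cap(x_0-r,x_0+r)$ for all large $k$. Let $t>t_0$. By \eqref{eq:sm} and Corollary~\ref{C:low}~$(b)$, applied from time $t_0$, the numbers $m_k(t,x_0)$ have a positive lower bound. Hence $h(t,x_0)>0$.\qed

\subsection{Eventual regularity}

We prove Theorem~\ref{T:3}. Let $u_\infty$ be the pair of mean values of $f_0$ and $g_0$, and let $2\delta>0$ be the smaller of the two. Taking $\bar u=u_\infty$ in \eqref{eq:rel} shows that $\int_0^\infty\|\p_xu\|_2^2\,dt<\infty$. We can thus choose $t_0$ such that $\|\p_xu(t_0)\|_2$ is as small as we wish. By conservation of mass, $u(t_0)$ is then uniformly close to $u_\infty$.

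Let $\bar u$ be the positive classical solution starting from $u(t_0)$, and let $\D$ be its dissipation. As long as $\|\bar u-u_\infty\|_\infty\le\delta$, the quantity $\D$ is comparable to $\|\p_x\bar u\|_2^2$, and $\|\p_x\bar u\|_\infty\le C\|\p_t\bar u\|_2$. From \eqref{eq:D0} and Young's inequality we infer that
\[
\frac{d\D}{dt}\le-\gamma\|\p_t\bar u\|_2^2+C\|\p_x\bar u\|_4^4\le-(\gamma-C\D)\|\p_t\bar u\|_2^2.
\]
If $\D(t_0)$ is small enough, then $\D$ is nonincreasing and $\|\bar u-u_\infty\|_\infty\le C\D(t_0)^{1/2}<\delta$. By continuity this persists on the whole interval of existence. Hence $\bar u$ is global and satisfies the assumptions of Lemma~\ref{L:uni}, so $u=\bar u$ for $t\ge t_0$.\qed

\subsection{Several layers}

We prove Theorem~\ref{T:4}. For $\e\in(0,1)$ consider the regularised system
\begin{equation}\label{eq:neps}
\p_tu_i=\p_x(u_iv_i),\qquad v_i:=\p_x\big((Au)_i+\e\ln u_i\big),
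\end{equation}
with smooth positive data and Neumann conditions. The matrix $A$ is positive definite, with
\begin{equation}\label{eq:Ainv}
\langle A^{-1}\xi,\xi\rangle=\frac{\xi_n^2}{\rho_n}+\sum_{i<n}\frac{(\xi_i-\xi_{i+1})^2}{\rho_i-\rho_{i+1}}.
\end{equation}
The diffusion matrix $\operatorname{diag}(u)A+\e I$ has positive eigenvalues whenever all $u_i>-\e/(2|A|)$. Amann's theorem provides a maximal classical solution, and the scalar maximum principle keeps each component positive.

\smallskip\noindent\emph{The dissipation.}
Set $N:=\operatorname{diag}(\e/u_i)$ and $B:=(A+N)^{-1}$, so that $\p_xu=Bv$. By \eqref{eq:Ainv}, $A^{-1}$ has nonpositive off-diagonal entries and nonnegative row sums. In particular, $S:=(A^{-1}+N^{-1})^{-1}$ has nonnegative entries. The identities
\[
B=N^{-1}-N^{-1}SN^{-1}=N^{-1}SA^{-1}
\]
show that $\beta_{ij}:=-B_{ij}\ge0$ for $i\ne j$ and that $r_i:=\sum_jB_{ij}\ge0$. Consequently
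\begin{equation}\label{eq:B}
r_i,\ \beta_{ij}\le B_{ii}\le\min\{(A^{-1})_{ii},N_{ii}^{-1}\}.
\end{equation}

Let $\D:=\int_0^L\sum_iu_iv_i^2\,dx$, and take powers of $v$ componentwise. As in \eqref{eq:D0} and \eqref{eq:XY},
\begin{gather*}
\frac{d\D}{dt}=\int_0^L\big[\langle\p_tu,v^2\rangle-2\langle B^{-1}\p_tu,\p_tu\rangle\big]dx,\\
\int_0^L\langle\p_tu,v^2\rangle\,dx=\frac23\int_0^L\langle Bv,v^3\rangle\,dx.
\end{gather*}
With $w:=\p_tu-\frac12Bv^2$ we obtain
\[
-\frac{d\D}{dt}=\int_0^L\big[2\langle B^{-1}w,w\rangle+\Q\big]dx,
\]
where
\[
\Q:=\frac23\langle Bv,v^3\rangle-\frac12\langle Bv^2,v^2\rangle=\frac16\sum_ir_iv_i^4+\frac16\sum_{i<j}\beta_{ij}(v_i-v_j)^4.
\]
By \eqref{eq:B} and the Cauchy--Schwarz inequality,
\[
\langle(A+N)\p_xu,\p_xu\rangle=\langle Bv,v\rangle=\sum_ir_iv_i^2+\sum_{i<j}\beta_{ij}(v_i-v_j)^2\le C\Q^{1/2}.
\]
Since $v=A\p_xu+N\p_xu$, estimate \eqref{eq:B} also gives
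\[
|Bv^2|\le C\sum_jB_{jj}v_j^2\le C\langle(A+N)\p_xu,\p_xu\rangle.
\]
As $B^{-1}\ge A$, we conclude that \eqref{eq:D} holds with a constant independent of $\e$.

\smallskip\noindent\emph{Conclusion.}
Define
\[
m:=\sum_iu_i+\frac\e{\rho_n},\qquad E:=\frac12\langle Au,u\rangle+\e\sum_iu_i+\frac{\e^2}{2\rho_n}.
\]
Then $\p_xE=\sum_iu_iv_i$. Hence \eqref{eq:mE} and \eqref{eq:J} hold with $\kappa=\rho_n/2$ and $K=\rho_1/\rho_n$. By \eqref{eq:up} the solution is bounded. The vector
\[
(u_iv_i)_i=(\operatorname{diag}(u)A+\e I)\p_xu
\]
is therefore bounded in $L_2$. For fixed $\e$ this bounds $u$ in $H^1$, so the solution is global.

Finally, let $\E_1:=\int_0^L\sum_i(u_i\ln u_i-u_i+1)\,dx$. The analogues of \eqref{eq:en} are
\[
\frac d{dt}\Big(\frac12\int_0^L\langle Au,u\rangle\,dx+\e\E_1\Big)=-\D,\qquad\frac{d\E_1}{dt}\le-\int_0^L\langle A\p_xu,\p_xu\rangle\,dx.
\]
We take $\e=1/k$ and regularise the data as in Section~\ref{sec:51}. All estimates used there, including \eqref{eq:sm}, now hold uniformly in $k$. The same compactness argument yields a weak solution of \eqref{eq:n} satisfying $(i)$. If $\rho_1/\rho_n<(4/3)^4$, then Corollary~\ref{C:low}~$(b)$ gives $(ii)$.\qed

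\end{document}
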